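\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Ann}{\mathbb{A}}

\title{Acyclic 6-Colourings of Locally Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every surface $\Sigma$ of even Euler characteristic, and in particular for every orientable surface, every graph embedded in $\Sigma$ with sufficiently large edge-width has an acyclic 6-colouring. For these surfaces this improves the bound of seven due to Kawarabayashi and Mohar. It is within one of best possible, since some planar graphs need five colours. The proof cuts the surface along a cycle, colours the resulting graph, and closes the cut using only one colour beyond the five required in the plane.
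\end{abstract}

\section{Introduction}

\subsection{Results}

Graphs are finite and have no loops or parallel edges. Surfaces are compact, connected and without boundary. Given a proper colouring of a graph, we call a path or cycle \emph{bicoloured} if its vertices receive at most two colours. A proper colouring is \emph{acyclic} if no cycle is bicoloured. Acyclic colourings were introduced in 1973 by Gr\"unbaum \cite{grunbaum}, who conjectured that five colours suffice for planar graphs. Borodin \cite{borodin} proved this in 1979. The octahedron shows that five colours can be necessary.

On other surfaces, the number of colours needed grows with the Euler genus $g$. Alon, Mohar and Sanders \cite{ams} showed that it is $g^{4/7}$ up to a logarithmic factor. One expects a bound independent of $g$ for the following graphs.

\begin{definition}
The \emph{edge-width} of an embedded graph is the minimum length of a non-contractible cycle, and is infinite if there is no such cycle. An embedded graph is \emph{$\rho$-locally planar} if its edge-width is at least $\rho$.
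\end{definition}

Thomassen \cite{thomassen} proved in 1993 that for every surface there is a $\rho$ such that all $\rho$-locally planar graphs in that surface are 5-colourable. The corresponding problem for acyclic colouring is as follows.

\begin{prob}\label{prob:main}
Given a surface $\Sigma$, find the least $k$ such that, for some $\rho$, every $\rho$-locally planar graph in $\Sigma$ has an acyclic $k$-colouring.
\end{prob}

In 2005, Mohar \cite{mohar} proved that $k\le 8$ for every surface. In 2010, Kawarabayashi and Mohar \cite{km} proved that $k\le 7$, and to our knowledge this has remained the best bound. Our main result lowers it to six for all orientable surfaces and for all non-orientable surfaces with an even number of crosscaps.

\begin{thm}\label{thm:main}
For every surface $\Sigma$ of even Euler characteristic, there exists $\rho$ such that every $\rho$-locally planar graph embedded in $\Sigma$ has an acyclic 6-colouring.
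\end{thm}

For these surfaces, the answer to Problem \ref{prob:main} is therefore five or six. We do not decide which, and our proof does not cover surfaces of odd Euler characteristic.

\subsection{Comparison to Earlier Methods}

Several ingredients of our proof are classical. Albertson and Stromquist \cite{as} and Hutchinson \cite{hutchinson} obtained proper 5-colourings of embedded graphs by cutting along non-contractible cycles, contracting the two sides of each cut, applying the Four Colour Theorem, and repairing the cuts with a fifth colour. The use of a spare colour to permute the other colours across a sequence of layers also belongs to this line of work; see Albertson and Hutchinson \cite{ah}. Mohar \cite{mohar} and Kawarabayashi and Mohar \cite{km} likewise reduce acyclic colouring to the planar case, spending three and two additional colours respectively.

With only one additional colour, almost all of the cutting cycle has to alternate between two colours. This can create bicoloured cycles that pass repeatedly between the cutting cycle and its neighbours. Such cycles disappear when the cutting cycle is contracted, so Borodin's theorem says nothing about them. Our contribution is a way of choosing the cutting cycle, and of modifying the graph beside it, that excludes them.

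\subsection{Outline of Paper}

Subsection \ref{subsec:overview} sketches the proof. Section \ref{sec:tools} states the two theorems that we quote and proves three short lemmas. In Section \ref{sec:seam} we construct the cutting cycle, which we call a \emph{seam}. In Section \ref{sec:glue} we show how to transfer a colouring across a seam. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:further} discusses what remains open.

\subsection{Proof Overview}\label{subsec:overview}

We prove a stronger statement, Theorem \ref{thm:technical}, by induction on the genus. It provides an acyclic 6-colouring in which some colour is absent from a large ball around each of a bounded number of marked vertices.

For the induction step, we cut along a cycle made of an edge $zz'$ and a path $P$. We contract each of the two copies of $P$ to a vertex, mark these two vertices, and apply induction. The absent colour lets us permute the colours near each of them independently. We may then close the cut by colouring $z$ and $z'$ with 1 and 2, and $P$ alternately with 5 and 6.

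The only bicoloured cycles that can arise alternate between vertices of $P$ and vertices outside $P$. The first vertex of $P$ on such a cycle has two neighbours of the same colour, each with a later neighbour on $P$. We arrange that any two such vertices are adjacent in the cut graph. Taking a shortest cycle in an annulus achieves most of this, and two obstacles remain.

First, two vertices at distance two on $P$ may have many common neighbours. We replace the disk between them by an edge, and colour its interior at the very end. Second, a vertex on the boundary of the annulus may have neighbours far apart on $P$, so that it cuts off a disk. Inside each such disk we move some edges and, where necessary, interchange the roles of the colours 5 and 6.

\section{Tools}\label{sec:tools}

\subsection{Planar Graphs and Surface Minors}

The only colouring theorem that we use is the following.

\begin{thm}[Borodin \cite{borodin}]\label{thm:borodin}
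Every planar graph has an acyclic 5-colouring.
\end{thm}

The \emph{face-width} of an embedded graph is the minimum number of times that a non-contractible closed curve meets the graph. It is infinite in the sphere. Face-width is unchanged by subdividing edges and does not decrease on passing to a supergraph. We need the subcubic case of the surface minor theorem; see also \cite[Section 5.9]{mt}.

\begin{thm}[Robertson and Seymour \cite{rs}]\label{thm:rs}
Let $H$ be a graph of maximum degree at most three that is 2-cell embedded in a surface $\Sigma$ other than the sphere. There exists $w$ such that every graph embedded in $\Sigma$ with face-width at least $w$ contains the image of a subdivision of $H$ under a homeomorphism of $\Sigma$.
\end{thm}

The next lemma is standard, and lets us replace edge-width by face-width.

\begin{lemma}\label{lem:width}
Let $\rho\ge3$ be an integer. Every $\rho$-locally planar graph $G$ in a surface $\Sigma$ is a subgraph of a graph embedded in $\Sigma$ with face-width at least $\rho$.
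\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is not the sphere. By drawing new paths and cycles of length $\rho$ in the faces, we may assume that every face is an open disk. In a face with boundary walk $v_1\dots v_\ell$, draw $\rho$ concentric cycles of length $\ell$. For each $i$, draw a path that starts at the $i$th corner of the face and passes through the $i$th vertex of each of these cycles. This divides the face into quadrilaterals and one central face.

Consider a non-contractible closed curve, which we may assume meets the new graph only in vertices. If it enters a central face, then it meets all $\rho$ cycles around that face. Otherwise, projecting along the added paths gives a homotopic closed walk in $G$ whose length is at most the number of intersections. In both cases there are at least $\rho$ intersections.
\end{proof}

\subsection{Two Recolouring Lemmas}

We write $B_r(s)$ for the set of vertices at distance at most $r$ from a vertex $s$, and $[k]$ for $\{1,\dots,k\}$. The first lemma shows that the spare-colour technique preserves acyclicity, and can also be made to block all bicoloured paths.

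\begin{lemma}\label{lem:permute}
Let $\varphi$ be an acyclic 6-colouring of a graph $G$, and let $s$ be a vertex such that some colour does not appear on $B_{63}(s)$. For every permutation $\pi$ of $[6]$, there is an acyclic 6-colouring $\varphi'$ of $G$ such that
\begin{enumerate}
\item[(i)] $\varphi'=\pi\circ\varphi$ on $B_3(s)$, and $\varphi'=\varphi$ outside $B_{63}(s)$; and
\item[(ii)] no path from $B_2(s)$ to a vertex outside $B_{63}(s)$ is bicoloured in $\varphi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the absent colour is 6. Let a \emph{move} change one value of an injection $[5]\to[6]$ to the colour that it omits. Start with the restriction $\iota_0$ of $\pi$ to $[5]$, and change each of its five values in turn. Each of the six colours is then omitted at some stage. At most ten further moves reach the identity, since two moves suffice to free the colour $i$ and assign it to $i$. Allowing repetitions, we obtain injections $\iota_0,\dots,\iota_{15}$ such that $\iota_{15}$ is the identity, consecutive ones differ in at most one argument, and every colour is omitted by one of them. Note that
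\begin{equation}\label{eq:inj}
\iota_j(a)=\iota_{j'}(b)\ \text{ and }\ |j-j'|\le1\quad\Longrightarrow\quad a=b.
\end{equation}
Indeed, if $a\ne b$, then the two injections agree on $a$ or on $b$, contradicting injectivity.

For $0\le j\le15$, let $L_j$ be the set of vertices whose distance from $s$ is between $4j$ and $4j+3$. Set $\varphi'=\iota_j\circ\varphi$ on $L_j$, and $\varphi'=\varphi$ elsewhere. Then (i) holds.

Suppose that $u$ and $v$ are at distance at most two and $\varphi'(u)=\varphi'(v)$. Then $\varphi(u)=\varphi(v)$. This follows from \eqref{eq:inj} if both lie in $B_{63}(s)$, and otherwise $\varphi'$ agrees with $\varphi$ on both. Hence $\varphi'$ is proper, and a cycle bicoloured in $\varphi'$ would be bicoloured in $\varphi$. So $\varphi'$ is acyclic.

Finally, a path as in (ii) has two consecutive vertices in each $L_j$. If it were bicoloured, both of its colours would appear on every $L_j$. This is impossible, since every colour is omitted by some $\iota_j$.
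\end{proof}

The second lemma allows us to replace certain disks by edges.

\begin{lemma}\label{lem:quad}
Let $C=hmh'm'$ be a 4-cycle bounding a disk $\Delta$ in an embedded graph $G$, where $hh'\notin E(G)$. Suppose that no edge $mm'$ is drawn in $\Delta$, and that no vertex in the interior of $\Delta$ is adjacent to both $m$ and $m'$. Let $G^-$ be obtained from $G$ by deleting the vertices in the interior of $\Delta$ and drawing the edge $hh'$ there. Then every acyclic 6-colouring $\psi$ of $G^-$ extends to an acyclic 6-colouring of $G$.
\end{lemma}

\begin{proof}
Let $H$ consist of the part of $G$ drawn in $\Delta$ together with the edge $hh'$. Since $H$ is planar, it has an acyclic colouring with colours in $[5]$ by Theorem \ref{thm:borodin}. Recolour $m'$ with 6. If $\psi(m)=\psi(m')$, recolour $m$ with 6 as well. The result is an acyclic colouring of $H$, because $m$ and $m'$ are non-adjacent in $H$ and their only common neighbours, $h$ and $h'$, have different colours. Two vertices of $C$ now have the same colour exactly when they do in $\psi$. We may therefore permute the colours on $H$ to agree with $\psi$ on $C$. This gives a proper colouring of $G$.

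A bicoloured cycle in $G$ is contained in neither $G^-$ nor $H$. So it contains a path $Q$ of length at least two that joins two vertices of $C$ and has all its internal vertices in the interior of $\Delta$. If the ends of $Q$ are adjacent in $H$, then $H$ has a bicoloured cycle, a contradiction. Otherwise the ends are $m$ and $m'$. The vertex two steps from $m'$ along $Q$ has the colour of $m'$, and so it is $m$. Thus an interior vertex is adjacent to both $m$ and $m'$, again a contradiction.
\end{proof}

\section{Finding a Seam}\label{sec:seam}

In this section and the next, $G$ is an embedded graph with pairwise disjoint cycles $D_{-140},\dots,D_{140}$. We assume that the first and last bound a closed annulus, called the \emph{collar}, and that the others are non-contractible in the collar and occur in it in the given order. Let $\Ann$ be the closed annulus between $D_{-6}$ and $D_6$. Set $Y^-=V(D_{-6})$, $Y^+=V(D_6)$ and $Y=Y^-\cup Y^+$.

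A cycle in $\Ann$ is \emph{essential} if it does not bound a disk in $\Ann$. An essential cycle divides the rest of the collar into a \emph{negative side}, containing $D_{-140}$, and a \emph{positive side}, containing $D_{140}$. The following definitions apply to $G$ and to any graph that agrees with $G$ outside the interior of $\Ann$.

\begin{definition}
A \emph{ring} is an essential cycle $R=zz'p_1\dots p_n$ in $\Ann$ in which no vertex other than possibly $z$ belongs to $Y$. We call $P=p_1\dots p_n$ its \emph{path}. For each $i$, let $F(p_i)$ be the set of vertices outside $R$ that are adjacent to $p_i$ and to some $p_j$ with $j>i$ and $j-i$ even.
\end{definition}

Every edge with an end in $P$ is drawn in $\Ann$. Suppose that $x\notin V(R)$ is adjacent to $p_i$ and $p_j$, where $i<j$, and that the cycle $xp_i\dots p_j$ bounds a disk in $\Ann$. The interior of this disk avoids the boundary of $\Ann$. It also avoids $R$, since otherwise all of $R$ would lie in the disk. Thus the interior lies on the same side of $R$ as $x$.

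\begin{definition}\label{def:seam}
A ring $R$ is a \emph{seam} if it satisfies the following.
\begin{enumerate}
\item[(S1)] $R$ is an induced cycle.
\item[(S2)] Whenever $y\in Y\setminus V(R)$ is adjacent to $p_i$ and $p_j$, with $i<j$, and to no vertex of $P$ between them, the cycle $yp_i\dots p_j$ bounds a disk in $\Ann$. We call this disk a \emph{pocket}, with \emph{apex} $y$ and \emph{first vertex} $p_i$.
\item[(S3)] For each $i$, the set $F(p_i)\setminus Y$ is a (possibly empty) clique, and $F(p_i)$ contains at most one vertex of $Y$. If it contains $y\in Y$, then $F(p_i)\setminus Y$ lies in the interior of the pocket with apex $y$ and first vertex $p_i$.
\end{enumerate}
\end{definition}

\begin{obs}\label{obs:disjoint}
If a ring satisfies \textnormal{(S2)}, then distinct pockets have disjoint interiors.
\end{obs}

\begin{proof}
The interior of a pocket avoids $R$ and $Y$. An edge from $Y$ to $P$ passing through this interior would join the apex to a vertex of $P$ strictly between two consecutive neighbours of the apex, which is impossible. So the boundary of each pocket avoids the interior of every other, and the observation follows.
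\end{proof}

The main result of this section is that a seam exists after a harmless modification of $G$.

\begin{lemma}\label{lem:seam}
There is an embedded graph $G_1$ with $V(G_1)\subseteq V(G)$, agreeing with $G$ outside the interior of $\Ann$, such that $G_1$ has a seam and every acyclic 6-colouring of $G_1$ extends to an acyclic 6-colouring of $G$.
\end{lemma}

\begin{proof}
Let $Z^-$ be the set of faces of $G$ between $D_{-6}$ and $D_{-2}$, and let $Z^+$ be the set of faces between $D_2$ and $D_6$. For a ring $R=zz'p_1\dots p_n$ of $G$, let $\Phi(R)$ be the number of faces of $Z^-$ on its negative side plus the number of faces of $Z^+$ on its positive side. For $1\le i\le n-2$, let $M_i$ be the set of common neighbours of $p_i$ and $p_{i+2}$ outside $V(R)\cup Y$. Call $i$ \emph{two-sided} if $M_i$ has vertices on both sides of $R$.

Rings exist, since $D_0$ is one. Choose a ring $R$ of minimum length; subject to that, with $\Phi(R)$ maximum; and subject to that, with as few two-sided indices as possible.

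\begin{claim}\label{cl:short}
The cycle $R$ is induced. If $x\notin V(R)$ is adjacent to $p_i$ and $p_j$ with $i<j$, then $xp_i\dots p_j$ bounds a disk in $\Ann$. If moreover $x\notin Y$, then $j\le i+2$.
\end{claim}

\begin{proof}
Every essential cycle with at most one vertex in $Y$ can be labelled as a ring, and so has length at least $n+2$. A chord of $R$ has an end in $P$ and hence lies in $\Ann$. It forms two shorter cycles with $R$, one of which is essential, a contradiction.

The cycle $xp_i\dots p_j$ has length at most $n+1$ and at most one vertex in $Y$, so it bounds a disk. Consequently, replacing $p_i\dots p_j$ in $R$ by $p_ixp_j$ gives an essential cycle. If $x\notin Y$, this cycle is a ring, and minimality gives $j\le i+2$.
\end{proof}

For $x\in M_i$, let $\Delta(x)$ be the disk bounded by $xp_ip_{i+1}p_{i+2}$. The disks of the vertices of $M_i$ on a given side of $R$ are nested. By \emph{moving $R$ to $x$} we mean replacing $p_{i+1}$ by $x$. This produces a ring of the same length and transfers the faces in $\Delta(x)$ to the other side.

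\begin{claim}\label{cl:side}
No index is two-sided. If $p_i$ has a neighbour in $Y^-$, then $M_i$ lies on the negative side of $R$. If $p_i$ has a neighbour in $Y^+$, then $M_i$ lies on the positive side.
\end{claim}

\begin{proof}
Suppose that $p_i$ has a neighbour in $Y^-$ and that $x\in M_i$ is on the positive side. The boundary vertices of $\Delta(x)$ are at distance at most three from $D_{-6}$, so they avoid $D_{-2}$. Hence all faces in $\Delta(x)$ belong to $Z^-$. Moving $R$ to $x$ increases $\Phi$, a contradiction. The argument for $Y^+$ is symmetric.

Now suppose that $i$ is two-sided. Choose $x^-,x^+\in M_i$ on the negative and positive sides respectively, with their disks maximal. The union of these two disks is a disk bounded by a 4-cycle. If it contained faces of both $Z^-$ and $Z^+$, then each of the five disjoint essential cycles $D_{-2},\dots,D_2$ would meet this 4-cycle, which is impossible. By symmetry, assume that it contains no face of $Z^+$. Moving $R$ to $x^+$ then does not decrease $\Phi$.

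In the new ring, $i$ is not two-sided, by the choice of $x^+$. Any neighbour of $x^+$ on the negative side of the new ring is either $p_{i+1}$ or an interior vertex of $\Delta(x^+)$. None of these is adjacent to $p_{i-1}$ or $p_{i+3}$, where these exist. So neither $i-1$ nor $i+1$ is two-sided in the new ring. For every other index $j$, the set $M_j$ and the sides of its vertices are unchanged. Thus the number of two-sided indices has decreased, a contradiction.
\end{proof}

Call an index $i$ \emph{thick} if $M_i$ is not a clique. Let $I$ be a maximal set of thick indices, no two of which are consecutive. For $i\in I$, list $M_i$ as $u_1,\dots,u_t$ in increasing order of disks, and set $\Delta_i=\Delta(u_t)$. Here $t\ge2$. The disks $\Delta_i$ have disjoint interiors: if $j\in I\setminus\{i\}$, then every vertex of $M_j$ has a neighbour on $R$ outside $\Delta_i$, and so the boundary of $\Delta_j$ avoids the interior of $\Delta_i$.

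Within $\Delta_i$, each path $p_iu_ap_{i+2}$ with $a<t$ separates $p_{i+1}$ from $u_t$. So no edge drawn in $\Delta_i$ joins $p_{i+1}$ to $u_t$. If an interior vertex were adjacent to both, then $t=2$ and that vertex would be $u_1$, making $M_i$ a clique. Hence Lemma \ref{lem:quad} applies to $\Delta_i$ with $h=p_i$ and $h'=p_{i+2}$.

Let $G_1$ be obtained from $G$ by replacing the interior of $\Delta_i$ with the edge $p_ip_{i+2}$ for every $i\in I$. By Lemma \ref{lem:quad}, applied to one disk at a time, every acyclic 6-colouring of $G_1$ extends to $G$. Let $R_1$ be the ring of $G_1$ obtained from $R$ by replacing $p_ip_{i+1}p_{i+2}$ with the new edge for every $i\in I$. We say that these vertices $p_{i+1}$ are \emph{dropped}. Every vertex of $G_1$ in the collar and outside $R$ is on the same side of $R_1$ as of $R$.

We show that $R_1$ is a seam. Property (S1) follows from Claim \ref{cl:short}. So does (S2), since each new edge is homotopic to the path that it replaces.

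For (S3), let $p_i$ be a vertex of the path of $R_1$, and define $F(p_i)$ with respect to $R_1$. Suppose that $x\in F(p_i)\setminus Y$. A dropped vertex has only two neighbours on $R_1$, and they are consecutive, so $x\notin V(R)$. By Claim \ref{cl:short}, the later neighbour of $x$ in the definition of $F(p_i)$ is $p_{i+2}$, and by parity $p_{i+1}$ is not dropped. Thus $x\in M_i$, and none of $i-1$, $i$, $i+1$ belongs to $I$. By the maximality of $I$, the index $i$ is not thick. Hence $F(p_i)\setminus Y$ is a clique.

Finally, suppose that $y\in F(p_i)\cap Y$, say $y\in Y^+$. Let $\Pi$ be the pocket with apex $y$ and first vertex $p_i$, and let $e$ be the edge of the path of $R_1$ that follows $p_i$. Then $\Pi$ borders $e$ on the positive side. As $p_i$ has no neighbour in $Y^-$, a second vertex of $F(p_i)\cap Y$ would give a second pocket bordering $e$ on that side, contrary to Observation \ref{obs:disjoint}.

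If $x\in F(p_i)\setminus Y$, then $\Delta(x)$ also borders $e$ on the positive side, by Claim \ref{cl:side}. Since $y\notin\Delta(x)$, turning around $p_i$ from $e$ into the positive side, we meet the edge $p_ix$ before $p_iy$. So $p_ix$ enters $\Pi$, and $x$ lies in the interior of $\Pi$. This proves (S3).
\end{proof}

\section{Colouring Across a Seam}\label{sec:glue}

Let $G_1$ be a graph with a seam $R=zz'p_1\dots p_n$, and let $P$ be the path of $R$. The \emph{cut graph} $G'$ is obtained from $G_1$ as follows.
\begin{enumerate}
\item In each pocket, with apex $y$ and first vertex $p$, replace every edge $px$ with $x$ in the interior of the pocket by an edge $yx$. We say that $px$ is \emph{redirected}. The graph remains embedded, since the ends of these edges can be slid along $py$.
\item Cut the surface along $R$ and cap the two holes with disks. This creates copies $z^\pm$, $z'^\pm$ and $P^\pm$ of $z$, $z'$ and $P$.
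\item Contract $P^+$ to a vertex $s^+$ and $P^-$ to a vertex $s^-$. Keep one edge from each class of parallel edges.
\end{enumerate}
For each sign, $s^\pm z^\pm z'^\pm$ is a triangle of $G'$. The graph $G_1-V(R)$ is a subgraph of $G'$. Moreover, by (S3) and the first step,
\begin{equation}\label{eq:clique}
F(p_i)\text{ is a clique of }G'\text{ for every }i.
\end{equation}

\begin{lemma}\label{lem:glue}
Suppose that $G'$ has an acyclic 6-colouring $\varphi$ such that
\begin{enumerate}
\item[(a)] for each sign, $\varphi(z^\pm)=1$, $\varphi(z'^\pm)=2$, $\varphi(s^\pm)=5$, and colour 6 does not appear on $B_3(s^\pm)$; and
\item[(b)] no bicoloured path joins $B_2(s^+)$ to $B_2(s^-)$.
\end{enumerate}
Then $G_1$ has an acyclic 6-colouring that agrees with $\varphi$ outside $\Ann$.
\end{lemma}

\begin{proof}
Set $\psi(z)=1$ and $\psi(z')=2$, and let $\psi$ colour $P$ alternately with 5 and 6. Partition the remaining vertices into \emph{regions}. The interior vertices of each pocket form one region, and all other vertices outside $R$ form the \emph{main region}. The \emph{spare colour} of a pocket region is the $\psi$-colour of its first vertex. The spare colour of the main region is 6.

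For a region with spare colour $\alpha$, let $\tau$ be the permutation of $[6]$ that fixes $1,2,3,4$ and sends 6 to $\alpha$. Define $\psi=\tau\circ\varphi$ on this region. Then $\psi$ agrees with $\varphi$ outside $\Ann$. Condition (a) gives two facts.
\begin{itemize}
\item A vertex outside $R$ that is adjacent in $G'$ to $s^+$ or $s^-$ has the same colour in $\psi$ as in $\varphi$, and this colour is in $[4]$. In particular, this holds for every apex.
\item A vertex outside $R$ that belongs to $B_3(s^+)\cup B_3(s^-)$ does not receive the spare colour of its region.
\end{itemize}

We first check that $\psi$ is proper. This is clear on $R$, by (S1). An edge with no end in $R$ either lies within a region or joins a pocket region to its apex. In both cases the same permutation has been applied to both ends. An edge joining $z$ or $z'$ to a vertex outside $R$ ends in the main region and is coloured as in $\varphi$. Now consider an edge $px$ with $p\in V(P)$ and $x\notin V(R)$. If it is not redirected, then $\psi(x)\in[4]$. If it is redirected, then $x$ is within distance two of $s^+$ or $s^-$, and $\psi(p)$ is the spare colour of the region of $x$. In both cases $\psi(x)\ne\psi(p)$.

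The \emph{attachments} of a pocket region are the vertices on the boundary of the pocket. The attachments of the main region are the vertices of $R$.

\begin{claim}\label{cl:excursion}
Let $Q=v_0\dots v_t$, with $t\ge2$, be a path in $G_1$, or a cycle with $v_0=v_t$. Suppose that $v_1,\dots,v_{t-1}$ lie in one region, that $v_0$ and $v_t$ are attachments of this region, and that $v_0\in V(R)$. If $Q$ is bicoloured in $\psi$, then $t=2$ and $v_0,v_2\in V(P)$.
\end{claim}

\begin{proof}
The edges of $Q$ with an end in $R$ all meet $R$ on the same side. This is clear for a pocket region. For the main region it follows from (b), applied to $v_1\dots v_{t-1}$. Let $s$ be the contracted vertex on this side, and identify $z$ and $z'$ with their copies on this side. Let $\alpha$ and $\tau$ be the spare colour and the permutation of the region. Then $\psi=\tau\circ\varphi$ on $V(Q)\setminus V(P)$.

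Suppose first that $\alpha$ appears on $Q$. In $G'$, the vertex $v_1$ is adjacent to $s$, to $z$ or $z'$, or to the apex of its pocket. So $v_1\in B_2(s)$, and $\psi(v_1)\ne\alpha$. It follows that $\psi(v_0)=\psi(v_2)=\alpha$, and hence $v_0\in V(P)$. If $v_2\notin V(P)$, then $v_2\in B_3(s)$ and $\varphi(v_2)=6$, contrary to (a). Thus $v_2\in V(P)$ and $t=2$.

Suppose next that $\alpha$ does not appear on $Q$. Then no edge of $Q$ is redirected, and every end of $Q$ in $P$ has colour $\tau(5)$. Replacing these ends by $s$ turns $Q$ into a walk in $G'$ that uses only two colours of $\varphi$. Its ends lie in $\{s,z,z'\}$, or in $\{s,y\}$ where $y$ is the apex of the pocket. So its ends are equal or adjacent. If they are adjacent, adding the edge between them gives a cycle bicoloured in $\varphi$, which is impossible. If they are equal, then the walk is itself such a cycle unless $t=2$. When $t=2$, the vertices $v_0$ and $v_2$ are distinct and have the same image, so both lie in $P$.
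\end{proof}

Suppose for a contradiction that $K$ is a cycle of $G_1$ that is bicoloured in $\psi$. We show that
\begin{equation}\label{eq:both}
\text{every vertex of $K$ outside $R$ has both of its neighbours on $K$ in $P$.}
\end{equation}
First let $x\in V(K)$ lie in a pocket region $X$ with apex $y$. The cycle $K$ is not contained in $X\cup\{y\}$, since it would then be a cycle of $G'$ bicoloured in $\varphi$. Follow $K$ from $x$ in both directions until it first meets an attachment of $X$. At least one of the attachments reached is in $P$. By Claim \ref{cl:excursion}, $x$ satisfies \eqref{eq:both}.

In particular, no edge of $K$ joins two different regions. The cycle $K$ is not contained in the main region, where $\psi=\varphi$. So every vertex of $K$ in the main region lies on a portion of $K$ to which Claim \ref{cl:excursion} applies. This proves \eqref{eq:both}.

If $K$ contained $z$ or $z'$, then by \eqref{eq:both} and (S1) it would contain both neighbours of that vertex on $R$, and would use three colours. So $K$ avoids $z$ and $z'$. Since $P$ is an induced path, $K$ has a vertex outside $R$. Each such vertex has two edges to $P$, at most one of which is redirected. It is therefore adjacent to $s^+$ or $s^-$ in $G'$, and has the same colour from $[4]$ in $\psi$ and in $\varphi$.

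It follows that $K$ alternates between vertices outside $R$, all with the same $\varphi$-colour, and vertices of $P$ whose indices all have the same parity. Let $i$ be minimum with $p_i\in V(K)$. The two neighbours of $p_i$ on $K$ belong to $F(p_i)$, so they are adjacent in $G'$ by \eqref{eq:clique}. They have the same $\varphi$-colour, a contradiction.
\end{proof}

\section{Locally Planar Graphs}\label{sec:proof}

We now prove the inductive form of our main theorem.

\begin{thm}\label{thm:technical}
For every surface $\Sigma$ of even Euler characteristic and every integer $m\ge0$, there exists $w=w(\Sigma,m)$ with the following property. If $G$ is embedded in $\Sigma$ with face-width at least $w$, and $S\subseteq V(G)$ has size at most $m$, then $G$ has an acyclic 6-colouring that uses at most five colours on $B_{63}(v)$ for each $v\in S$.
\end{thm}

\begin{proof}
We use induction on the Euler genus. For the sphere, the result follows from Theorem \ref{thm:borodin}. Every other surface $\Sigma$ of even Euler characteristic is obtained by attaching a handle or a twisted handle to a surface $\Sigma'$ of even Euler characteristic and smaller Euler genus.

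Let $H'$ be a graph of maximum degree at most three that is 2-cell embedded in $\Sigma'$ with face-width at least $w(\Sigma',m+2)$. The dual of a sufficiently fine triangulation will do. Attach the handle inside faces of $H'$, and draw $281(m+1)$ disjoint parallel cycles around it. By subdividing edges and adding new edges, extend the result to a graph $H$ of maximum degree three that is 2-cell embedded in $\Sigma$. Let $w(\Sigma,m)$ be the constant given by Theorem \ref{thm:rs} for $H$.

Let $G$ and $S$ be as in the statement. After applying a homeomorphism, we may assume that $G$ contains a subdivision of $H$. The cycles around the handle form $m+1$ disjoint collars with $281$ cycles each. Choose a collar that contains no vertex of $S$, and label its cycles $D_{-140},\dots,D_{140}$. Let $G_1$ be given by Lemma \ref{lem:seam}, and let $G'$ be its cut graph.

The graph $G'$ is embedded in $\Sigma'$ and contains the subdivision of $H'$, which lies outside the collar. Its face-width is therefore at least $w(\Sigma',m+2)$. By induction, $G'$ has an acyclic 6-colouring that uses at most five colours on $B_{63}(v)$ for each $v\in S\cup\{s^+,s^-\}$.

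In $G'$, every path from $s^+$ to $S\cup\{s^-\}$ meets all of the $134$ disjoint cycles $D_7,\dots,D_{140}$. The symmetric statement holds for $s^-$. Hence $B_{64}(s^+)$ and $B_{64}(s^-)$ are disjoint from each other and from $B_{63}(v)$ for every $v\in S$.

Apply Lemma \ref{lem:permute} at $s^+$ and then at $s^-$. Each time, use a permutation that sends the colours of the triangle $z^\pm,z'^\pm,s^\pm$ to $1,2,5$ respectively, and sends an absent colour to 6. The resulting colouring satisfies conditions (a) and (b) of Lemma \ref{lem:glue}, and it is unchanged on $B_{63}(v)$ for each $v\in S$.

By Lemmas \ref{lem:glue} and \ref{lem:seam}, $G$ has an acyclic 6-colouring that agrees with this colouring outside $\Ann$. For each $v\in S$, the ball $B_{63}(v)$ avoids $\Ann$ and is the same in $G$ as in $G'$. So it receives at most five colours, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
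Let $\rho$ be an integer with $\rho\ge\max\{3,w(\Sigma,0)\}$. By Lemma \ref{lem:width}, every $\rho$-locally planar graph in $\Sigma$ has a supergraph embedded in $\Sigma$ with face-width at least $\rho$. By Theorem \ref{thm:technical} with $S=\emptyset$, this supergraph has an acyclic 6-colouring, and we take its restriction.
\end{proof}

\section{Further Directions}\label{sec:further}

Theorem \ref{thm:technical} for the projective plane would imply Theorem \ref{thm:main} for all remaining surfaces, since each of them is obtained from the projective plane by attaching handles. Our argument does not prove this base case. After cutting along a one-sided cycle, the two copies of $zz'$ lie on the same boundary component, and Lemma \ref{lem:permute} can no longer adjust their colours independently.

\begin{prob}
Does Theorem \ref{thm:technical} hold for the projective plane?
\end{prob}

The other remaining question is whether the sixth colour is needed at all. We know of no example that requires it. Lemmas \ref{lem:permute}, \ref{lem:quad} and \ref{lem:glue} each use a spare colour, so a proof for five colours would presumably need more than the statement of Borodin's theorem.

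\begin{prob}
For every surface $\Sigma$, is there a $\rho$ such that every $\rho$-locally planar graph in $\Sigma$ has an acyclic 5-colouring?
\end{prob}

Finally, our value of $\rho$ comes from Theorem \ref{thm:rs}, and we have not tried to optimize it. It would be interesting to know whether $\rho$ can be taken logarithmic in the genus.

\end{document}
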